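\documentclass{llncs}

\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usetikzlibrary{shapes}
\usepackage[noline,noend,linesnumbered]{algorithm2e}
\DontPrintSemicolon
\SetKwProg{Def}{def}{:}{}
\SetKwFor{While}{while}{:}{}
\SetArgSty{textup}

\newcommand{\Attr}{\mathit{Attr}}
\newcommand{\AS}{\mathit{AS}}
\newcommand{\Game}{\mathcal{G}}

\title{Merging Tangles to Solve Generalised Reachability Games with Targets of Size Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In a generalised reachability game, one player must visit every set in a list of targets.
Fijalkow and Horn showed in 2010 that these games are PSPACE-complete for targets of three vertices and solvable in polynomial time for targets of one vertex. They left the case of two vertices open.

We solve this case in polynomial time with an algorithm that resembles van Dijk's tangle learning for parity games.
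The algorithm learns regions that the player is forced to leave, and two escapes per region always suffice.
The learned regions give the opponent a strategy with quadratically many memory states, and we show that linearly many can be necessary.
The algorithm extends to almost-sure winning in concurrent stochastic games, while a single target of unbounded size restores PSPACE-hardness.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

In a generalised reachability game, two players called \emph{Eve} and \emph{Adam} push a token through a finite directed graph.
The game comes with $k$ sets of vertices, the \emph{targets}.
Eve wins if the token visits each target at least once, in any order. Adam wins if some target is never visited.

These games model a controller that has to complete several tasks in a hostile environment.
Each task on its own is an ordinary reachability game and can be solved in linear time.
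Their conjunction is harder, because the way in which Eve completes one task may put another out of reach.
The direct solution records which targets have been visited, which multiplies the size of the graph by $2^k$.

Fijalkow and Horn~\cite{FH} found that the complexity depends on the size of the targets.
Deciding the winner is PSPACE-complete, already for targets with three vertices.
It takes polynomial time if all targets are singletons, and also if targets have two vertices and Eve makes all the moves.
They left open the complexity of two-player games with targets of size two.
Bose et al.~\cite{Revisited} later extended the tractable class to games in which all but logarithmically many targets are singletons; see~\cite{Joint} for a recent account of the subject.
To our knowledge the case of size two has remained open, with no better upper bound than PSPACE.

We prove that this case is in P.
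A game with $m$ edges and $k$ targets of size at most two can be solved in time $O(k^2m+k^4)$.
Our method resembles the \emph{tangle learning} algorithm of van Dijk~\cite{vanDijk} for parity games.
A tangle is a region in which one player wins as long as the token stays inside, so that the opponent has to leave.
The algorithm summarises such a region by its escapes, remembers it, and uses it to build further tangles.
We give a notion of tangle that is suited to generalised reachability, together with a rule that merges two tangles into one.

The central observation is that merging need not increase the number of escapes.
Suppose that Eve must visit two sets $X$ and $Y$.
From the first vertex of $X\cup Y$ that she reaches, she must still be able to force a visit to the other set.
If every vertex of $X$ allows this, or every vertex of $Y$ does, then she can deal with the two sets in a fixed order and there is nothing to learn.
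Otherwise each set has a vertex that she cannot use first, and two sets of size two leave at most two usable vertices.
Only $O(k^2)$ tangles are therefore ever learned, and we show that they determine the winner.

The number of learned tangles also bounds the memory that Adam needs.
For arbitrary targets he may need $\binom{k}{\lfloor k/2\rfloor}$ states~\cite{FH}.
For targets of size two we show that $2k^2+k+1$ states suffice and that $(k+1)/2$ can be necessary.
Finally, we extend the algorithm to concurrent stochastic games, and we show that adding one large target to targets of size two makes the problem PSPACE-complete again.

\section{Preliminaries}
\label{sec:preliminaries}

An \emph{arena} is a finite directed graph $(V,E)$ in which every vertex has a successor and is owned by either Eve or Adam.
We write $n=|V|$ and $m=|E|$, so $m\ge n$.
A \emph{play} is an infinite path, in which the owner of the current vertex picks the next one.
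A \emph{generalised reachability game} $\Game$ consists of an arena and targets $F_1,\dots,F_k\subseteq V$, where $k\geq 1$.
Targets may overlap.
Eve wins a play if it contains a vertex of every target, and Adam wins all other plays.
A \emph{target vertex} is a vertex of $F_1\cup\dots\cup F_k$.
We write $\nu$ for the number of target vertices.

A \emph{strategy} of a player picks a successor for every finite path that ends in a vertex of that player.
A player \emph{wins from} $v$ if some strategy wins all plays from $v$ that follow it.
A strategy has \emph{$M$ memory states} if it can be implemented by an automaton with $M$ states that reads the vertices of the play, such that each move depends only on the current state and the current vertex.

The \emph{attractor} $\Attr(X)$ of a set $X\subseteq V$ is the least set that contains $X$, every vertex of Eve with some successor in the set, and every vertex of Adam with all successors in the set.
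All attractors in this paper are Eve's.
They can be computed in time $O(m)$ and have the following standard properties.
\begin{description}
\item[(A1)] We have $X\subseteq\Attr(X)$. If $X\subseteq\Attr(Y)$, then $\Attr(X)\subseteq\Attr(Y)$.
\item[(A2)] From every vertex of $\Attr(X)$, Eve can force a visit to $X$ in fewer than $n$ moves.
\item[(A3)] Outside $\Attr(X)$, every vertex of Adam has a successor outside $\Attr(X)$, and every vertex of Eve has only such successors.
\end{description}

\section{Tangles}
\label{sec:tangles}

\begin{definition}
\label{def:tangle}
A \emph{tangle} is a pair $t=(U_t,X_t)$ of disjoint sets of vertices, called its \emph{body} and its \emph{escapes}, with two properties.
\begin{description}
\item[(T1)] Some target is disjoint from $U_t$.
\item[(T2)] For every vertex $u\notin U_t\cup X_t$ there is a tangle $t'$ with $U_t\cup\{u\}\subseteq U_{t'}$ and $u\notin\Attr(X_{t'})$. We say that $t'$ \emph{closes} $u$ for $t$.
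\end{description}
A set $T$ of tangles is \emph{self-contained} if, for every $t\in T$, the tangles $t'$ in (T2) can be chosen from $T$.
\end{definition}

The body of $t'$ is strictly larger than that of $t$, so the definition is by induction on $|V\setminus U_t|$.

By (T1), Eve loses if the whole play lies in the body.
By (T2), leaving the body does not help her unless she leaves to an escape: any other exit puts her in a tangle whose escapes she cannot force.
Three facts will guide the algorithm.
\begin{enumerate}
\item Every target $F$ gives a tangle $(V\setminus F,F)$, its \emph{basic tangle}.
\item Adam wins from every vertex outside $\Attr(X_t)$. In particular, he wins everywhere if some tangle has no escapes.
\item One tangle can close some escapes of another, which yields a new tangle.
\end{enumerate}
The first fact is immediate, as (T2) is vacuous for a basic tangle.
The other two are Lemmas~\ref{lemma:adam} and~\ref{lemma:merge} below.

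\begin{figure}[t]
\centering
\begin{tikzpicture}[>=stealth,thick,
  eve/.style={circle,draw,minimum size=6.5mm,inner sep=0pt},
  adam/.style={rectangle,draw,minimum size=6mm,inner sep=0pt}]
\node[eve] (s) at (0,0) {\textbf{s}};
\node[eve] (a) at (1.3,0.6) {\textbf{a}};
\node[eve] (b) at (1.3,-0.6) {\textbf{b}};
\node[eve] (g) at (2.6,0) {\textbf{g}};
\node[eve] (c) at (3.9,0.6) {\textbf{c}};
\node[eve] (d) at (3.9,-0.6) {\textbf{d}};
\node[adam] (h) at (5.2,0) {\textbf{h}};
\node[eve] (e) at (6.5,0.6) {\textbf{e}};
\node[eve] (f) at (6.5,-0.6) {\textbf{f}};
\path[->] (s) edge (a) edge (b) (a) edge (g) (b) edge (g)
  (g) edge (c) edge (d) (c) edge (h) (d) edge (h)
  (h) edge (e) edge (f) (e) edge[loop right] (e) (f) edge[loop right] (f);
\end{tikzpicture}
\caption{A game with targets $\{\mathbf a,\mathbf c\}$, $\{\mathbf d,\mathbf e\}$ and $\{\mathbf b,\mathbf f\}$. Adam owns only $\mathbf h$.}
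\label{fig:example}
\end{figure}

Figure~\ref{fig:example} gives an example.
From $\mathbf s$, Eve can visit any two of the three targets.
Consider the region $V\setminus\{\mathbf a,\mathbf c,\mathbf d,\mathbf e\}$, which avoids the first two targets.
If the play leaves this region to $\mathbf c$, then Adam can avoid $\{\mathbf d,\mathbf e\}$.
If it leaves to $\mathbf d$ or $\mathbf e$, then he can avoid $\{\mathbf a,\mathbf c\}$.
The region is thus the body of a tangle with the single escape $\mathbf a$.
Now $\mathbf a$ is outside $\Attr(\{\mathbf b,\mathbf f\})$, and both $\mathbf b$ and $\mathbf f$ are outside $\Attr(\{\mathbf a\})$.
Combining the new tangle with the third target therefore gives a tangle without escapes, and Adam wins.

\section{Solving by Learning Tangles}
\label{sec:learning}

The algorithm starts with the basic tangles and merges tangles until no new set of escapes appears.
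We first describe the merge and the algorithm, and then prove correctness.
Targets may have any size in this section, except where we state a bound.

\subsection{Merging tangles}

The \emph{merge} of tangles $s$ and $t$ is the pair $s\sqcap t$ given by
\begin{align*}
U_{s\sqcap t} &:= U_s\cap U_t,\\
X_{s\sqcap t} &:= \big(X_s\cap\Attr(X_t)\big)\cup\big(X_t\cap\Attr(X_s)\big).
\end{align*}
An escape of one tangle is kept only if Eve can still force an escape of the other from there.
We say that $s$ and $t$ \emph{cross} if neither of $\Attr(X_s)$ and $\Attr(X_t)$ contains the other.
By (A1), this is equivalent to
\begin{equation}
\label{eq:cross}
X_s\not\subseteq\Attr(X_t)\quad\text{and}\quad X_t\not\subseteq\Attr(X_s).
\end{equation}

\subsection{The \texttt{solve} algorithm}

\begin{algorithm}[t]
\Def{\textnormal{\texttt{solve}($\Game$)}}{
  $T\leftarrow\{\,(V\setminus F_i,F_i)\mid 1\le i\le k\,\}$\;
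  \While{some $s,t\in T$ cross and no $r\in T$ has $X_r=X_{s\sqcap t}$}{
    $T\leftarrow T\cup\{s\sqcap t\}$\;
  }
  $W\leftarrow\bigcap_{t\in T}\Attr(X_t)$\;
  \Return $W,T$\;
}
\caption{Computing the set $W$ of vertices won by Eve and a set $T$ of tangles that yields strategies for both players.}
\label{alg:solve}
\end{algorithm}

Algorithm~\ref{alg:solve} begins with the basic tangles (line~2).
It merges only tangles that cross, and it keeps the result only if its set of escapes is new (lines~3--4).
The order of the merges is arbitrary.
There are finitely many sets of escapes, so the loop terminates.
The algorithm then returns the vertices from which Eve can force an escape of each single tangle (lines~5--6).

\subsection{Tangle learning solves generalised reachability games}

We first show that Adam wins outside $W$, and then that Eve wins inside $W$.

\begin{lemma}
\label{lemma:merge}
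Let $T$ be a self-contained set of tangles and let $s,t\in T$.
Then $s\sqcap t$ is a tangle and $T\cup\{s\sqcap t\}$ is self-contained.
\end{lemma}
\begin{proof}
Write $(U,X)$ for $s\sqcap t$.
The sets $U$ and $X$ are disjoint, because $U$ is disjoint from both $X_s$ and $X_t$.
Property (T1) follows from $U\subseteq U_s$.

For (T2), let $u\notin U\cup X$.
By symmetry we may assume that $u\notin U_s$.
There are three cases.
\begin{enumerate}
\item If $u\notin X_s$, then some $t'\in T$ closes $u$ for $s$.
As $U\subseteq U_s$, it also closes $u$ for $s\sqcap t$.
\item If $u\notin U_t\cup X_t$, then the same argument applies with $t$ in place of $s$.
\item Otherwise $u\in X_s$ and $u\in U_t\cup X_t$.
Since $u\in X_s\setminus X$, we have $u\notin\Attr(X_t)$.
Hence $u\notin X_t$, and so $u\in U_t$.
Now $U\cup\{u\}\subseteq U_t$ and $u\notin\Attr(X_t)$, so $t$ itself closes $u$. \qed
\end{enumerate}
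\end{proof}

\begin{lemma}
\label{lemma:adam}
Let $T$ be a self-contained set of tangles, let $t_0\in T$, and let $v\notin\Attr(X_{t_0})$.
Then Adam wins from $v$ by a strategy with $|T|$ memory states.
\end{lemma}
\begin{proof}
For $t\in T$ and $u\notin\Attr(X_t)$ we define $\delta(t,u)\in T$ as follows.
If $u\in U_t$, then $\delta(t,u):=t$.
Otherwise $u\notin U_t\cup X_t$, and $\delta(t,u)$ is a fixed tangle of $T$ that closes $u$ for $t$.
In both cases, $t'=\delta(t,u)$ satisfies
\begin{equation}
\label{eq:delta}
U_t\cup\{u\}\subseteq U_{t'}\quad\text{and}\quad u\notin\Attr(X_{t'}).
\end{equation}

Adam uses $T$ as his memory, with initial state $t_0$.
He updates the state with $\delta$ at every vertex of the play, including $v$.
At his own vertices, when the updated state is $t$, he moves to a successor outside $\Attr(X_t)$.

By~\eqref{eq:delta}, the current vertex is outside $\Attr(X_t)$ after each update.
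By (A3), Adam's move therefore exists, and the next vertex is outside $\Attr(X_t)$ whoever picks it.
So the next update is defined.
Also by~\eqref{eq:delta}, the body of the current state contains all vertices visited so far.
The body grows strictly whenever the state changes, so the state is eventually a constant $t^*$.
The whole play lies in $U_{t^*}$ and misses a target by (T1).
\qed
\end{proof}

\begin{lemma}
\label{lemma:shrink}
For all tangles $s$ and $t$ we have $\Attr(X_{s\sqcap t})\subseteq\Attr(X_s)\cap\Attr(X_t)$.
If $s$ and $t$ cross, then $|X_{s\sqcap t}|\le|X_s|+|X_t|-2$.
\end{lemma}
\begin{proof}
Every vertex of $X_{s\sqcap t}$ lies in both $\Attr(X_s)$ and $\Attr(X_t)$, so the first claim follows from (A1).
If $s$ and $t$ cross, then~\eqref{eq:cross} gives $|X_s\cap\Attr(X_t)|\le|X_s|-1$ and $|X_t\cap\Attr(X_s)|\le|X_t|-1$.
\qed
\end{proof}

From now on, $W$ and $T$ denote the output of \texttt{solve}.
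For a set $S$ of vertices, let
\[T_S:=\{\,t\in T\mid X_t\cap S=\emptyset\,\}.\]
If $S$ is the set of vertices visited so far, then $T_S$ consists of the tangles whose escapes Eve has yet to visit.
The next lemma shows that one of them can safely be dealt with first.

\begin{lemma}
\label{lemma:least}
If $T_S\neq\emptyset$, then there is a tangle $t\in T_S$ such that $\Attr(X_t)\subseteq\Attr(X_s)$ for all $s\in T_S$.
\end{lemma}
\begin{proof}
Choose $t\in T_S$ such that $|\Attr(X_t)|$ is as small as possible.
Suppose that $\Attr(X_t)\not\subseteq\Attr(X_s)$ for some $s\in T_S$.
By the choice of $t$, the set $\Attr(X_s)$ is not a proper subset of $\Attr(X_t)$, so $s$ and $t$ cross.
The loop of \texttt{solve} has ended, so some $r\in T$ has $X_r=X_{s\sqcap t}$.
Since $X_r\subseteq X_s\cup X_t$, we have $r\in T_S$.
By Lemma~\ref{lemma:shrink},
\[\Attr(X_r)\subseteq\Attr(X_s)\cap\Attr(X_t)\subsetneq\Attr(X_t),\]
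which contradicts the choice of $t$.
\qed
\end{proof}

\begin{lemma}
\label{lemma:eve}
Eve wins from every vertex of $W$.
\end{lemma}
\begin{proof}
Eve plays in rounds.
At the start of a round, let $v$ be the current vertex and let $S$ be the set of vertices visited so far, including $v$.
She maintains the invariant
\begin{equation}
\label{eq:invariant}
v\in\Attr(X_s)\quad\text{for all }s\in T_S.
\end{equation}
It holds at the start of the play by the definition of $W$.

If $T_S=\emptyset$, then she has won, because every target is the set of escapes of a tangle in $T$.
Otherwise she takes the tangle $t$ of Lemma~\ref{lemma:least}.
By~\eqref{eq:invariant} and (A2) she can force a visit to a vertex $v'\in X_t$, which ends the round.
Let $S'$ be the new set of visited vertices.
Then $T_{S'}\subseteq T_S\setminus\{t\}$, and every $s\in T_{S'}$ satisfies
\[v'\in X_t\subseteq\Attr(X_t)\subseteq\Attr(X_s).\]
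So~\eqref{eq:invariant} holds again.
Each round makes $T_S$ smaller, so it becomes empty after finitely many rounds.
\qed
\end{proof}

\begin{theorem}
\label{thm:correct}
Eve wins from the vertices in the set $W$ returned by \texttt{solve}, and Adam wins from all other vertices.
\end{theorem}
\begin{proof}
The first claim is Lemma~\ref{lemma:eve}.
The basic tangles form a self-contained set, and by Lemma~\ref{lemma:merge} the set $T$ remains self-contained.
A vertex outside $W$ is outside $\Attr(X_t)$ for some $t\in T$, so Lemma~\ref{lemma:adam} gives the second claim.
\qed
\end{proof}

\subsection{Variations}

We describe two extensions of the algorithm.

The first adds a parity objective, which Eve must satisfy in addition to visiting the targets.
Let $P$ be the set of vertices from which she wins the parity objective alone.
Adam cannot leave $P$ and Eve can always stay in it, so $P$ induces an arena.
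Parity games are determined~\cite{EJ} and their winner does not depend on a finite prefix of the play, so Eve loses as soon as the token is outside $P$.
Conversely, if she can visit all targets inside $P$, then she can do so first and play for the parity objective afterwards.
It therefore suffices to solve one parity game and to call \texttt{solve} on $P$ with the targets $F_i\cap P$.
Parity games are now known to be in P (see~\cite{Comin}), so Theorem~\ref{thm:time} below gives polynomial time for targets of size two in this setting too.

The second extension concerns \emph{concurrent stochastic games}.
At each vertex the players simultaneously pick one of finitely many actions, possibly at random, and the two actions determine a probability distribution for the next vertex.
Markov decision processes and turn-based stochastic games are special cases.
Let $\AS(X)$ be the set of vertices from which Eve has a strategy that visits $X$ with probability one against every strategy of Adam.
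This set can be computed in polynomial time~\cite{AHK,AH}.
The bodies of tangles have no influence on which escapes \texttt{solve} learns, so we can run \texttt{solve} on the sets of escapes alone, with $\AS$ in place of $\Attr$.

\begin{lemma}
\label{lemma:stochastic}
This variation returns exactly the vertices from which Eve can visit all targets with probability one.
\end{lemma}
\begin{proof}
The operator $\AS$ satisfies (A1), since Eve can first visit $X$ and then switch to a strategy for $Y$.
The proofs of~\eqref{eq:cross} and of Lemmas~\ref{lemma:shrink} and~\ref{lemma:least} use no other property of $\Attr$.
The strategy of Lemma~\ref{lemma:eve} has at most $|T|$ rounds, each of which now ends with probability one.
So Eve wins with probability one from every returned vertex.

Conversely, let $\sigma$ be a strategy of Eve from $v$.
Call a set \emph{ensured} if $\sigma$ visits it with probability one against every strategy of Adam, and assume that all targets are ensured.
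We show that if $X$ and $Y$ are ensured, then so is
\[Z:=\big(X\cap\AS(Y)\big)\cup\big(Y\cap\AS(X)\big).\]
Fix a strategy $\tau$ of Adam.
Consider a finite history $h$ that has positive probability under $\sigma$ and $\tau$ and that meets $X\cup Y$ exactly in its last position.
Let $u$ be its last vertex, say with $u\in X$.
If $u\in Y$, then $u\in\AS(Y)$.
If $u\notin Y$, then $h$ does not visit $Y$.
Adam can follow $\tau$ until $h$ occurs and any strategy after that.
As $Y$ is ensured, the continuation of $\sigma$ after $h$ must visit $Y$ with probability one against all these strategies, so again $u\in\AS(Y)$.
In both cases $u\in Z$.
Some such history occurs with probability one, and therefore $Z$ is ensured.

By induction, every learned set $X$ is ensured.
Hence $v\in\AS(X)$ for all of them, and $v$ is returned.
\qed
\end{proof}

\section{Complexity}
\label{sec:complexity}

We now assume that every target has at most two vertices, so that $\nu\le 2k$.
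Both the running time and Adam's memory are governed by the number of learned tangles.

\begin{lemma}
\label{lemma:count}
Every tangle in $T$ has at most two escapes, and
\[|T|\le N:=1+\nu(\nu+1)/2\le 2k^2+k+1.\]
\end{lemma}
\begin{proof}
Basic tangles have at most two escapes.
The algorithm merges only tangles that cross, so by Lemma~\ref{lemma:shrink} every learned tangle has at most $2+2-2=2$ escapes.
All escapes are target vertices, and distinct tangles in $T$ have distinct sets of escapes.
There are $1+\nu+\binom{\nu}{2}=N$ sets of at most two target vertices.
\qed
\end{proof}

\begin{theorem}
\label{thm:time}
Generalised reachability games with targets of size at most two can be solved in time $O(k^2m+k^4)$.
Deciding the winner is P-complete.
Almost-sure winning in concurrent stochastic games with such targets can also be decided in polynomial time.
\end{theorem}
\begin{proof}
When a tangle is added to $T$, we compute its body and its attractor in time $O(m)$ and store them as bit vectors.
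A table indexed by the sets of at most two target vertices records which sets of escapes are present.
Given two tangles, we can then test~\eqref{eq:cross}, compute $X_{s\sqcap t}$ and look it up, all in constant time.
Each pair of tangles has to be examined only once.
The total time is $O(k+Nm+N^2)$, which is $O(k^2m+k^4)$ by Lemma~\ref{lemma:count}.
Correctness is Theorem~\ref{thm:correct}.
Hardness for P holds already for one singleton target~\cite{Immerman}.

Lemma~\ref{lemma:count} also holds for the stochastic variation, which thus computes at most $N$ sets $\AS(X)$.
The last claim follows from Lemma~\ref{lemma:stochastic}.
\qed
\end{proof}

Given $T$, the strategy of Lemma~\ref{lemma:eve} computes each move in polynomial time from the play so far.
Each round visits a new target vertex, so Eve has visited all targets after at most $\nu n$ moves.
Lemma~\ref{lemma:least} with $S=\emptyset$ also shows that her entire winning region is the attractor of at most two target vertices.

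\begin{theorem}
\label{thm:memory}
If Adam wins from a vertex of a game with $k$ targets of size at most two, then he can do so with $2k^2+k+1$ memory states.
For every odd $k\ge3$ there is such a game in which he wins but needs at least $(k+1)/2$ states.
\end{theorem}
\begin{proof}
The upper bound follows from Theorem~\ref{thm:correct} and Lemmas~\ref{lemma:adam} and~\ref{lemma:count}.

For the lower bound, let $k=2r+1$.
Eve owns the initial vertex $s$, the vertices $p_i,q_i$ for $1\le i\le r$, and the vertices $x_i,y_i$ for $0\le i\le r$.
Adam owns the vertices $g_i$ for $0\le i<r$.
The edges are
\begin{align*}
&s\to p_1,q_1, && p_r\to y_r, && q_r\to y_r,\quad y_0\to y_0,\\
&p_i\to p_{i+1},q_{i+1}, && q_i\to q_{i+1} && (1\le i<r),\\
&y_i\to y_{i-1},x_{i-1}, && x_i\to x_{i-1} && (1\le i\le r),\\
&x_i\to g_i, && g_i\to y_i,x_r && (0\le i<r).
\end{align*}
The $k$ targets are $\{x_0\}$ and, for $1\le i\le r$, the pairs $\{q_i,x_i\}$ and $\{p_i,y_{i-1}\}$.

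Every play from $s$ begins with a path
\[\rho_j:=s\,p_1\cdots p_j\,q_{j+1}\cdots q_r\,y_r,\]
where Eve chooses $j\in\{0,\dots,r\}$, and it never returns to a vertex $p_i$ or $q_i$.
Eve wins a play that begins with $\rho_j$ exactly if it visits all of $x_0,\dots,x_j$ and all of $y_j,\dots,y_r$.

Adam wins as follows.
He remembers $j$ and waits for the first visit to $x_j$ or $y_j$; if there is none, he wins.
If $x_j$ comes first, then from that point on he always moves to $x_r$.
No vertex $y_i$ is visited again, so $y_j$ is missed.
If $y_j$ comes first, then from that point on he always moves from $g_i$ to $y_i$.
For $j>0$ all later vertices have an index below $j$, and for $j=0$ the token stays at $y_0$.
So $x_j$ is missed.

Now take a strategy of Adam with at most $r$ memory states.
There are $j<j'$ such that $\rho_j$ and $\rho_{j'}$ lead to the same state.
Both paths end in $y_r$.
In both cases let Eve move down from $y_r$ to $y_{j+1}$, then to $x_j$, and then to $g_j$.
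Adam makes the same move at $g_j$ in the two plays.
\begin{itemize}
\item If he moves to $y_j$, then Eve wins the play that began with $\rho_j$.
She has visited $y_j,\dots,y_r$ and $x_j$, and if $j>0$ she continues with $x_{j-1},\dots,x_0$.
\item If he moves to $x_r$, then Eve wins the play that began with $\rho_{j'}$.
She has visited $y_{j'},\dots,y_r$, and she continues with $x_{r-1},\dots,x_0$.
\end{itemize}
So a winning strategy needs at least $r+1=(k+1)/2$ states.
\qed
\end{proof}

Games with singleton targets stay tractable when logarithmically many arbitrary targets are added~\cite{Revisited}.
Targets of size two do not allow even one.

\begin{lemma}
\label{lemma:hard}
Deciding the winner is PSPACE-complete for games in which all targets but one have size two.
\end{lemma}
\begin{proof}
Generalised reachability games are in PSPACE~\cite{FH}.
For hardness, take a quantified Boolean formula $Q_1z_1\cdots Q_az_a\,(D_1\vee\dots\vee D_b)$, where each $D_j$ is a conjunction of literals.
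Deciding the truth of such formulas is PSPACE-complete, as they are the negations of quantified formulas in conjunctive normal form~\cite{SM}.

The arena is a sequence of $a+b$ binary choices followed by a vertex with a self-loop.
For $i\le a$, choice $i$ is between two vertices $z_i$ and $\neg z_i$. It is Eve's if $Q_i=\exists$ and Adam's otherwise.
For $j\le b$, choice $a+j$ is Eve's and is between two vertices $d_j$ and $\overline{d}_j$.
The targets are $\{d_1,\dots,d_b\}$ and the pairs $\{\overline{d}_j,\ell\}$ for all $j$ and all literals $\ell$ of $D_j$.

The first $a$ choices define an assignment.
Eve must then pick some $d_j$, and the pairs for that $j$ are all visited exactly if the assignment satisfies $D_j$.
She can pick $\overline{d}_j$ for every other $j$.
So she wins exactly if the formula is true.
\qed
\end{proof}

\section{Tangles in other algorithms}
\label{sec:related}

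We compare our algorithm with the work that it resembles or builds on.

\subsection{Tangle learning for parity games}

The plan of the algorithm resembles that of van Dijk~\cite{vanDijk}, whose tangles are in turn related to snares~\cite{Fearnley} and quasi-dominions~\cite{BDM}.
The two approaches share the description of a region by its escapes, the construction of new tangles from learned ones, and the analysis in terms of the number of learned tangles.
His attractor absorbs a tangle when all its escapes lead into a region of the same player.
Our merge applies this test to each escape separately.

The definitions differ because the objectives differ.
His tangles are strongly connected subgraphs with a strategy that wins every cycle.
A generalised reachability objective depends on the whole play, so our bodies record what has not been visited and need not be connected.

\subsection{Singleton targets and one-player games}

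For singleton targets, Fijalkow and Horn~\cite{FH} show that Eve wins exactly if the attractors of the targets all contain the initial vertex and are totally ordered by inclusion.
This is a special case of Theorem~\ref{thm:correct}, because two crossing tangles with one escape each merge into a tangle with none.
Lemma~\ref{lemma:least} is our replacement for that total order.

For one-player games with targets of size two, they reduce to 2-SAT, with a clause that forbids visiting both $x$ and $y$ whenever neither vertex can reach the other.
With two players, such conflicts no longer depend on two vertices alone.
Eve may be able to force a visit to $\{x,y\}$ although she can force neither $x$ nor $y$, as at $\mathbf h$ in Figure~\ref{fig:example}.
For this reason the merge tests each escape against the attractor of a whole set.

\subsection{Resolution}

The merge can be read as a resolution step on the clauses ``visit $X_s$'' and ``visit $X_t$''.
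The count in Lemma~\ref{lemma:count} then corresponds to Krom's observation that resolvents of binary clauses are binary~\cite{Krom}.
A quantified formula in conjunctive normal form becomes a game by letting the players choose the literals in order and taking the clauses as targets~\cite{FH}.
On such games, the merge plays the role of resolution and universal reduction in Q-resolution~\cite{KKF}.
Theorem~\ref{thm:time} thus extends the tractability of quantified 2-CNF~\cite{APT} from a fixed sequence of binary choices to arbitrary arenas, where the order of the choices depends on the play and vertices can be revisited.

\section{Conclusions}
\label{sec:conclusions}

We defined tangles for generalised reachability games and showed that games with targets of size two can be solved in polynomial time.
The reason is that only crossing tangles have to be merged, and each of two crossing tangles loses an escape in the merge.
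With the results of Fijalkow and Horn, this completes the classification by target size: the problem is P-complete for sizes one and two, and PSPACE-complete from size three.
The same algorithm decides almost-sure winning in concurrent stochastic games with targets of size two.

Two questions remain.
We have placed the memory that Adam needs between linear and quadratic in $k$, and we do not know the exact order.
The hardness proof of Lemma~\ref{lemma:hard} uses a target of unbounded size, and we do not know whether polynomial time is still possible when a fixed number of targets have size three.

\end{document}
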